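\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand\Bcal{\mathcal{B}}
\newcommand\Nbb{\mathbb{N}}
\newcommand\Rbb{\mathbb{R}}
\newcommand\Tbb{U(1)}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\re{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A whirly action via Gaussian couplings]
{A whirly action of $C(M,\Tbb)$\\ via Gaussian couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moore and Solecki showed that the group of continuous maps from an
uncountable compact metric space to the circle has a whirly Boolean
action, and therefore a Boolean action with no spatial model.
We will give a short, self-contained proof of their theorem.
It consists of three applications of one elementary fact: if the
covariances of a sequence of Gaussian couplings converge, then so do the
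masses which these couplings give to each measurable rectangle.
Their companion result on translates of sets of positive Gaussian
measure is obtained as a by-product.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\mu)$ be a standard probability space and let $\Bcal_\mu$ be its
measure algebra, with the metric $\mu(A \triangle B)$.
Give the group $\Aut(\Bcal_\mu,\mu)$ of measure preserving automorphisms
the topology of pointwise convergence.
A \emph{Boolean action} of a Polish group $G$ is a continuous homomorphism
$G \to \Aut(\Bcal_\mu,\mu)$.
It has a \emph{spatial model} if, up to isomorphism, it comes from a
measure preserving Borel action of $G$ on the points of a standard
probability space.

Spatial models always exist when $G$ is locally compact, by a theorem of
Mackey \cite{Mackey}.
The same holds for closed groups of permutations of $\Nbb$ \cite{GW} and,
more generally, for isometry groups of locally compact separable metric
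spaces \cite{KS}.
Glasner, Tsirelson, and Weiss \cite{GTW} found an obstruction.
They call a Boolean action \emph{whirly} if, for any two sets $A$ and $B$
of positive measure, there are elements $g$ arbitrarily close to the
identity with $\mu((g \cdot A) \cap B) > 0$, and they showed that a
nontrivial whirly action has no spatial model.

Many examples come from groups all of whose ergodic Boolean actions are
whirly; see \cite{GTW}, \cite{GW}, \cite{Pestov}, and \cite{HS}.
The group $C(M,\Tbb)$ of continuous maps from a compact metric space $M$
to the circle, with the uniform topology, is not of this kind, since
evaluation at a point makes it act transitively on the circle.
Nevertheless, Moore and Solecki proved the following.

\begin{thm}[{\cite[Theorem 1.1]{MS}}] \label{T:whirl}
For every uncountable compact metric space $M$, there is a whirly Boolean
action of $C(M,\Tbb)$ on a separable atomless probability algebra.
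\end{thm}

Their proof is the only earlier one known to us.
It defines the action of a dense subgroup on a projective limit of
Gaussian spaces and extends it by a continuity estimate.
Whirliness is then deduced by disintegrating the measure, establishing
conditional independence and a convolution identity, applying
Kolmogorov's zero-one law, and running a covering argument on compact sets.

We will replace these steps by a single convergence statement,
Lemma~\ref{L:conv}, which is used three times.
First, it shows that the action is continuous.
Second, it shows that two Gaussian sequences which are coordinatewise
correlated, but not perfectly so, fall into any two given sets of positive
measure with positive probability.
Third, it identifies this probability as the limit of
$\mu((g \cdot A) \cap B)$ along a sequence of group elements close to the
identity.
The second use also gives the other main result of \cite{MS}.
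From here on, $X = \Rbb^\Nbb$ and $\mu$ is the countable power of the
standard Gaussian measure on $\Rbb$.

\begin{thm}[{\cite[Theorem 1.2]{MS}}] \label{T:translate}
Let $K \subseteq X$ be a Borel set of positive measure and let $a$ be a real
number. Then $\sqrt{1+a^2}\,K + ay$ has positive measure for almost every $y$.
\end{thm}

What is new here is the way the ingredients are combined, not the
ingredients themselves.
The action is that of \cite{MS}, presented through the standard Gaussian
action of the orthogonal group (see \cite[\S4]{GTW}).
The group elements which witness whirliness, and the idea that they mix in
a small amount of fresh Gaussian noise, are also from \cite{MS}.
Gaussian couplings are familiar from the theory of joinings \cite{LPT},
and Lemma~\ref{L:conv} is a form of the weak continuity of second
quantization (see \cite[\S2.6]{MV}).
Lemma~\ref{L:pos} is the known fact that the Ornstein--Uhlenbeck semigroup
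is positivity improving; see \cite[Chapter I]{Simon} and, for a quantitative
version, \cite{Borell}.
Both lemmas are proved below, and no result from these sources is assumed.

We index sequences by $\Nbb = \{0,1,2,\ldots\}$ and write $x_j$ for the
$j$th coordinate of $x \in X$.
The letter $i$ is reserved for $\sqrt{-1}$, and $\delta_{jl}$ is the
Kronecker delta.
All Gaussian variables are centered and are allowed to be degenerate.

\section{The construction}

Fix an uncountable compact metric space $M$ and put $G = C(M,\Tbb)$.
Since $M$ contains a Cantor set, we may regard $2^\Nbb$ as a closed subset
of $M$.
Let $\nu$ be the fair coin tossing measure on $2^\Nbb$.
Let $H$ be the complex space $L^2(\nu)$, viewed as a real Hilbert space with
\[
\ip{\xi}{\eta} = \re \int \xi \bar\eta \, d\nu ,
\]
and fix an orthonormal basis $e_j$ $(j \in \Nbb)$ of this real space.
The group $G$ acts on $H$ by multiplication, preserving the inner product.

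The formula $W_\xi(x) = \sum_j \ip{\xi}{e_j} x_j$, with the series converging
in $L^2(\mu)$, defines a real linear isometry $\xi \mapsto W_\xi$ from $H$
into $L^2(\mu)$.
The variables $W_\xi$ are jointly Gaussian, and the covariance of $W_\xi$
and $W_\eta$ is $\ip{\xi}{\eta}$.
For $g \in G$, define $T_g : X \to X$ almost everywhere by
\[
T_g(x) = \big(W_{g e_j}(x) : j \in \Nbb\big).
\]
The vectors $g e_j$ are orthonormal, so the coordinates of $T_g$ are
independent standard Gaussians; that is, $T_g$ preserves $\mu$.
The identity $W_\xi \circ T_g = W_{g\xi}$ holds for $\xi = e_j$, and hence
for all $\xi$ by linearity and continuity.
Taking $\xi = h e_j$ gives $T_h \circ T_g = T_{gh}$ almost everywhere.
As $T_1$ is the identity,
\[
g \cdot A = T_g^{-1}(A)
\]
defines a homomorphism $G \to \Aut(\Bcal_\mu,\mu)$.
The algebra $\Bcal_\mu$ is separable and atomless, so it remains to prove
continuity and whirliness.

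A \emph{Gaussian coupling} is a Borel probability measure $\lambda$ on
$X \times X$ which has both marginals equal to $\mu$ and under which all the
coordinates $x_j$, $y_l$ are jointly Gaussian.
Its \emph{covariances} are the numbers
\[
c_{jl}(\lambda) = \int x_j y_l \, d\lambda(x,y).
\]
For example, the distribution $\lambda^g$ of $(T_g(x),x)$ under $\mu$ is a
Gaussian coupling, with
\begin{equation} \label{E:graph}
\lambda^g(A \times B) = \mu((g \cdot A) \cap B),
\qquad
c_{jl}(\lambda^g) = \ip{g e_j}{e_l}.
\end{equation}

\begin{lem} \label{L:conv}
Let $\lambda$ and $\lambda_k$ $(k \in \Nbb)$ be Gaussian couplings such that
$c_{jl}(\lambda_k) \to c_{jl}(\lambda)$ for all $j$ and $l$.
Then $\lambda_k(A \times B) \to \lambda(A \times B)$ for all Borel sets
$A, B \subseteq X$.
\end{lem}

\begin{proof}
We will show that
\[
\int u(x) v(y) \, d\lambda_k \longrightarrow \int u(x) v(y) \, d\lambda
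\]
for all complex valued $u, v \in L^2(\mu)$.
Each of these integrals is bilinear in $(u,v)$ and, by the Cauchy--Schwarz
inequality, is at most $\|u\|_2 \|v\|_2$ in absolute value.
It therefore suffices to take $u$ and $v$ from a set with dense linear span.
The functions $\chi_s(x) = \exp(i \sum_j s_j x_j)$, for finitely supported
$s \in \Rbb^\Nbb$, form such a set.
(If $u$ is orthogonal to all of them, then by the uniqueness theorem for
Fourier transforms $u \, d\mu$ projects to the zero measure on every
$\Rbb^n$, and so $u = 0$.)
For these functions the claim is immediate, since for every Gaussian
coupling $\lambda$,
\[
\int \chi_s(x) \chi_t(y) \, d\lambda =
\exp\Big( -\tfrac12 \sum_j (s_j^2 + t_j^2)
- \sum_{j,l} s_j t_l \, c_{jl}(\lambda) \Big)
\]
and the sums are finite.
\end{proof}

Continuity of the action follows at once.
If $g_k \to g$ uniformly, then $\ip{g_k e_j}{e_l} \to \ip{g e_j}{e_l}$.
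By \eqref{E:graph} and Lemma~\ref{L:conv} with $B = g \cdot A$, we get
$\mu((g_k \cdot A) \cap (g \cdot A)) \to \mu(A)$, which means that
$g_k \cdot A \to g \cdot A$.

\section{Proof of the main theorem}

For $-1 < \rho < 1$, let $\kappa_\rho$ be the Gaussian measure on $\Rbb^2$
with unit variances and covariance $\rho$.
Because $|\rho| < 1$, it has a strictly positive density with respect to
Lebesgue measure.
Let $\Lambda_\rho$ be the measure on $X \times X$ under which the pairs
$(x_j,y_j)$ are independent, each with distribution $\kappa_\rho$.
This is a Gaussian coupling with covariances $\rho\,\delta_{jl}$.

\begin{lem} \label{L:pos}
If $-1 < \rho < 1$ and $A, B \subseteq X$ are Borel sets of positive measure,
then $\Lambda_\rho(A \times B) > 0$.
\end{lem}

\begin{proof}
Let $\lambda_n$ be the Gaussian coupling obtained from the product measure
$\Lambda_\rho$ by changing its first $n$ factors from $\kappa_\rho$ to
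$\kappa_0$.
Then $c_{jl}(\lambda_n) = 0 = c_{jl}(\mu \times \mu)$ as soon as $n > j$, so
Lemma~\ref{L:conv} gives
\[
\lambda_n(A \times B) \longrightarrow \mu(A)\mu(B) > 0.
\]
On the other hand, each $\lambda_n$ is absolutely continuous with respect to
$\Lambda_\rho$, with density $\prod_{j<n} (d\kappa_0/d\kappa_\rho)(x_j,y_j)$.
Thus $A \times B$ cannot be $\Lambda_\rho$-null.
\end{proof}

Let $r_k(z) = (-1)^{z(k)}$ for $z \in 2^\Nbb$, and use Tietze's theorem to
extend $r_k$ to a continuous function from $M$ to $[-1,1]$.
For $0 < \theta < \pi$ put
\[
g_{\theta,k} = \exp(i \theta r_k) \in G.
\]
Then $|g_{\theta,k} - 1| \leq \theta$ on all of $M$, for every $k$.
Since $\theta$ may be taken arbitrarily small, the next result completes the
proof of Theorem~\ref{T:whirl}.

\begin{thm} \label{T:limit}
If $0 < \theta < \pi$ and $A, B \subseteq X$ are Borel sets of positive
measure, then
\[
\lim_{k \to \infty} \mu((g_{\theta,k} \cdot A) \cap B)
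= \Lambda_{\cos\theta}(A \times B) > 0.
\]
\end{thm}

\begin{proof}
We have $\int r_k f \, d\nu \to 0$ for every $f \in L^1(\nu)$.
Indeed, the integral is eventually zero if $f$ depends on only finitely many
coordinates, such functions are dense, and $|r_k| \leq 1$.
On $2^\Nbb$ we have $g_{\theta,k} = \cos\theta + i r_k \sin\theta$, and
therefore
\[
\ip{g_{\theta,k} e_j}{e_l}
= \delta_{jl} \cos\theta + \sin\theta \int r_k \re(i e_j \bar e_l) \, d\nu
\longrightarrow \delta_{jl} \cos\theta .
\]
The limits are the covariances of $\Lambda_{\cos\theta}$.
The equality now follows from \eqref{E:graph} and Lemma~\ref{L:conv}, and the
inequality is Lemma~\ref{L:pos}.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{T:translate} was not needed above, but it follows directly from
Lemma~\ref{L:pos}.
Given $a$, put $\rho = -a/\sqrt{1+a^2}$.
The map
\[
(x,y) \mapsto \Big( \frac{x - ay}{\sqrt{1+a^2}},\ y \Big)
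\]
carries $\mu \times \mu$ to $\Lambda_\rho$.
By Fubini's theorem, for every Borel set $B \subseteq X$,
\[
\int_B \mu\big(\sqrt{1+a^2}\,K + ay\big) \, d\mu(y) = \Lambda_\rho(K \times B).
\]
The right side is positive whenever $\mu(B) > 0$, so the integrand is positive
almost everywhere.

The covering statement \cite[Theorem 3.7]{MS} is recovered as well.
If $\mu(K) > 0$, then Theorem~\ref{T:limit} shows that the complement of
$\bigcup_k g_{\theta,k} \cdot K$ is null, so finite subunions have measure
arbitrarily close to $1$.
To match this with the notation of \cite{MS}, let $\xi_\sigma$ be
$2^{|\sigma|/2}$ times the indicator of the set of $z \in 2^\Nbb$ which extend
the finite binary sequence $\sigma$.
The variables $Z_\sigma = W_{\xi_\sigma} + i W_{i\xi_\sigma}$ generate
$\Bcal_\mu$ and have the joint distribution called $\gamma_\omega$ there.
If $g$ takes the constant value $w$ on the support of $\xi_\sigma$, then
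$Z_\sigma \circ T_g^{-1} = w Z_\sigma$.
Hence the two actions are isomorphic, and the functions $g_{\epsilon,k}$ of
\cite{MS} are ours with $\theta = \arctan \epsilon$.

Finally, very little about the group was used.
Suppose that a Polish group has a continuous orthogonal representation on an
infinite dimensional separable real Hilbert space, and that every neighborhood
of the identity contains a sequence whose operators converge weakly to a scalar
in $(-1,1)$.
The same proof shows that the associated Gaussian action is whirly.
For instance, this applies to $C(M,U(n))$ acting on
$L^2(\nu;\mathbb{C}^n)$, with the $g_{\theta,k}$ read as scalar matrices.

\end{document}
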